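# A short proof of the Dindoš–Pipher extrapolation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dindoš and Pipher proved that, for a complex elliptic operator on a chord-arc domain, solvability of the $L^q$ Dirichlet problem implies solvability in $L^p$ for $q\le p<p_0(n-1)/(n-2)$, where $p_0$ is the upper limit of $p$-ellipticity. We give a short, self-contained proof. Instead of the nontangential maximal function, we estimate the Hardy–Littlewood maximal function of the solution itself at boundary points. One test function and one Vitali covering then suffice.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a chord-arc domain. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $d=\operatorname{diam}\partial\Omega\in(0,\infty]$ and $\sigma=\mathcal H^{n-1}|_{\partial\Omega}$. A *boundary ball* is an open ball of $\mathbb R^n$ centred on $\partial\Omega$. Ahlfors regularity says that
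$$\sigma(B(z,r))\approx\min(r,d)^{n-1}\qquad(z\in\partial\Omega,\ r>0).\tag{1}$$

Let $\mathcal Lu=\operatorname{div}(A\nabla u)+b\cdot\nabla u$ have measurable complex coefficients, with $A$ bounded and elliptic and $|b|\lesssim1/\delta$. The matrix $A$ is *$s$-elliptic* [CD, DP1] if, for some $\lambda_s>0$ and almost every $x$,
$$\operatorname{Re}\Big\langle A(x)\xi,\frac\alpha s+\frac{i\beta}{s'}\Big\rangle\ge\lambda_s|\xi|^2\qquad(\xi=\alpha+i\beta,\ \ \alpha,\beta\in\mathbb R^n).\tag{2}$$
Let $p_0$ be the supremum of such $s$. Put $p_*=p_0(n-1)/(n-2)$, with $p_*=\infty$ if $n=2$ or $p_0=\infty$.

Fix $a>0$ and let $\gamma_a(z)=\{x\in\Omega:|x-z|<(1+a)\delta(x)\}$. The approach regions $\Gamma(z)$ may be the $\gamma_a(z)$ or the modified regions of [DP2]. We use only that $\gamma_a(z)\subset\Gamma(z)\subset\gamma_{2a}(z)$. Set
$$Nu(z)=\sup_{x\in\Gamma(z)}\Big(\frac1{|B(x,\delta(x)/2)|}\int_{B(x,\delta(x)/2)}|u|^2\Big)^{1/2}.$$

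Let $W=\{u\in L^1_{\rm loc}(\Omega):\nabla u\in L^2(\Omega)\}$. As in [DP2], the *$L^p$ Dirichlet problem is solvable* if, for all $f\in L^p(\sigma)\cap\operatorname{Tr}W$, the energy solution $u_f\in W$ of $\mathcal Lu_f=0$, $\operatorname{Tr}u_f=f$, satisfies $\|Nu_f\|_p\le C\|f\|_p$.

**Theorem** (Dindoš–Pipher [DP2]). *Let $1<q\le p<p_*$. There is $K>0$ with the following property. Suppose that the $L^q$ Dirichlet problem is solvable and that one of these conditions holds:*

1. *$\Omega$ is bounded and $b=o(1/\delta)$ as $x\to\partial\Omega$;*
2. *$\Omega$ is bounded and $\limsup_{x\to\partial\Omega}|b|\delta\le K$;*
3. *$\Omega$ is unbounded and $|b|\delta\le K$ in $\Omega$.*

*Then the $L^p$ Dirichlet problem is solvable.*

An explicit $K$ is given in (4). For the fixed domain $\Omega$ it depends only on $A,p,n$. The domain enters through the constant in Hardy's inequality, as it already does in the construction of energy solutions in [DP2].

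### Earlier proofs

The proof in [DP2] establishes a reverse Hölder inequality for $Nu$ and then quotes a real-variable theorem of Shen [S1]. The reverse Hölder inequality rests on:

- interior estimates obtained by Moser iteration [DP1], and their boundary versions [FMZ];
- the Fefferman–Stein argument for lowering exponents;
- a modified family of cones;
- a Harnack chain argument followed by fractional integration;
- comparisons of nontangential maximal functions with different apertures and averaging exponents.

Dindoš, Li and Pipher [DLP] extended the theorem to systems on Lipschitz domains by a similar argument.

The shortest related proof I know is Shen's [S2]. It treats systems on Lipschitz domains in the range $p<2(n-1)/(n-2)+\varepsilon$, and it uses the Hardy and Sobolev inequalities in place of chains. It still passes through truncated cones, a reverse Hölder inequality for $Nu$, the Fefferman–Stein argument and the real-variable theorem.

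### What is new

The proof below quotes none of these results and assumes no regularity theory for solutions. It rests on two simplifications.

**A different maximal function.** For a ball $B$ and $z\in\partial\Omega$, put
$$m_B(u)=\frac1{|B|}\int_{B\cap\Omega}|u|\,dx,\qquad \mathcal Mu(z)=\sup\{m_B(u):B\ni z\text{ a boundary ball}\}.$$
The level sets of $\mathcal Mu$ come with stopping balls on which the solid $L^1$ average of $u$ is controlled. So no cone has to be split, and no reverse Hölder inequality on $\partial\Omega$ is needed.

**One energy estimate, starting from $L^1$.** A single test function leads from that $L^1$ average directly to the final exponent, without iteration. The same computation covers interior and boundary balls, all $n\ge2$, and all three conditions on $b$.

Several ingredients are borrowed. The splitting of the datum and the form of the level-set inequality (10) go back to Caffarelli–Peral [CP] and Shen [S1]. The last line of the proof of Lemma 3, which combines Hardy's inequality with Sobolev's, is from [S2], and Lemma 2(b) is the analogue of an estimate there. Truncated powers and high powers of a cutoff are classical in test functions, and so is the vector-field method for Hardy's inequality.

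We use Sobolev's inequality, Vitali's covering lemma, the Lax–Milgram lemma, and the $L^r(\sigma)$ boundedness, $r>1$, of the uncentred Hardy–Littlewood operator $M$ of $(\partial\Omega,\sigma)$. We also use the standard properties of traces that underlie the definition of the problem (see, for example, [DFM]):

- Functions in $W$ belong to $W^{1,2}(B\cap\Omega)$ for every ball $B$.
- The trace commutes with multiplication by smooth cutoffs and with composition by Lipschitz maps.
- If $\operatorname{Tr}v=0$ on $B\cap\partial\Omega$, then $\eta v\in W_0^{1,2}(B\cap\Omega)$ for all $\eta\in C_c^\infty(B)$.

## 2. Two consequences of Ahlfors regularity

For $x\in\Omega$, let $\hat x$ be a nearest boundary point. Summing (1) over dyadic annuli gives
$$\int_{\partial\Omega}|x-z|^{-n}\,d\sigma(z)\le C/\delta(x).\tag{3}$$

**Lemma 1** (Hardy's inequality). *There is $H$, depending only on $n$ and the constants in (1), such that $\|g/\delta\|_2\le H\|\nabla g\|_2$ whenever $g\in W_0^{1,2}(B\cap\Omega)$ and $B$ is a boundary ball of radius at most $10d$.*

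*Proof.* Let $V(x)=\int(z-x)|x-z|^{-n-1}\,d\sigma(z)$ for $x\in\Omega$. Then $|V|\le C/\delta$ by (3). On $B\cap\Omega$,
$$\operatorname{div}V(x)=\int|x-z|^{-n-1}\,d\sigma(z)\ge\frac{\sigma(B(\hat x,\delta(x)))}{(2\delta(x))^{n+1}}\ge\frac c{\delta(x)^2}.$$
So, for $g\in C_c^\infty(B\cap\Omega)$,
$$c\|g/\delta\|_2^2\le-\int V\cdot\nabla|g|^2\le C\|g/\delta\|_2\|\nabla g\|_2 .$$
The general case follows by density. ∎

**Lemma 2.** *For every $u\in L^2_{\rm loc}(\Omega)$ and $1\le P<\infty$,*
$$\text{(a)}\quad\mathcal Mu\le C\,M(Nu),\qquad\qquad\text{(b)}\quad\int_{\partial\Omega}(\mathcal Mu)^P\,d\sigma\le C\int_\Omega\frac{|u|^P}\delta\,dx.$$

*Proof.* (a) Let $B\ni z$ be a boundary ball of radius $r$, and let $B^*=(2+a)B$. Split $B\cap\Omega$ into the layers
$$L_\ell=\{x\in B\cap\Omega:\ell/2\le\delta(x)<\ell\},\qquad\ell=r,\ r/2,\ r/4,\dots$$
For $y\in\partial\Omega$, the set $L_\ell\cap\gamma_a(y)$ lies in $B(y,(1+a)\ell)$. It is therefore covered by a bounded number of balls of radius $\ell/4$ centred at its own points. Hence
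$$\int_{L_\ell\cap\gamma_a(y)}|u|\le C\ell^n\,Nu(y).$$
Average this over $y\in B^*\cap\partial\Omega$. Each $x\in L_\ell$ belongs to $\gamma_a(y)$ for all boundary points $y\in B(\hat x,a\ell/2)\subset B^*$. By (1), these points have measure at least $c(\ell/r)^{n-1}\sigma(B^*)$. Fubini's theorem gives
$$\int_{L_\ell}|u|\le C\ell\,r^{n-1}M(Nu)(z).$$
Now sum over $\ell$.

(b) If $x,z\in B$, then $|B|^{-1}\le C|x-z|^{-n}$. By Jensen's inequality,
$$\mathcal Mu(z)^P\le C\int_\Omega|u(x)|^P|x-z|^{-n}\,dx.$$
Integrate in $z$ and use (3). ∎

## 3. The energy estimate

We may assume $p>q$. Choose exponents as follows.

- If $n\ge3$, take $s\ge2$ such that $A$ is $s$-elliptic and $p<s(n-1)/(n-2)$, and put $\kappa=n/(n-2)$.
- If $n=2$, put $s=2$ and $\kappa=p$.

In both cases $W_0^{1,2}$ of a ball embeds in $L^{2\kappa}$, and
$$P:=s(1+\kappa)/2>p.$$
Put
$$\lambda=2\lambda_s,\qquad K=\frac{\lambda}{2sH}.\tag{4}$$
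Each of the three conditions in the theorem gives a constant $C_0$ such that
$$|b|\le\frac{C_0}\delta\qquad\text{and}\qquad|b|\le\frac{2K}\delta+\frac{C_0}d,\tag{5}$$
where $C_0/\infty=0$. Indeed, in the bounded cases $|b|\le2K/\delta$ near $\partial\Omega$, and $b$ is bounded elsewhere.

We use $s$-ellipticity in the form
$$\operatorname{Re}\langle A\xi,\xi+\theta\operatorname{Re}\xi\rangle\ge\lambda|\xi|^2\qquad(\xi\in\mathbb C^n,\ 0\le\theta\le s-2).\tag{6}$$
To see this, replace $\xi$ by $i\xi$ in (2), which interchanges $s$ and $s'$. Multiplying the new inequality by $s$ gives (6) for $\theta=s-2$. Adding it to (2) gives (6) for $\theta=0$. The left side of (6) is affine in $\theta$.

From now on, $C$ may depend on the exponents, $n$, $a$, $\lambda$, $\|A\|_\infty$, $C_0$, the constants in (1), and the constant in the $L^q$ estimate.

**Lemma 3.** *Let $v\in W$ solve $\mathcal Lv=0$, and let $B$ be a ball of radius $r$.*

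*(a) If $B=B(x,\frac34\delta(x))$ with $x\in\Omega$, then*
$$\int_{\frac23B}|v|^2\le Cr^n\,m_B(v)^2.$$

*(b) If $B$ is a boundary ball, $r\le10d$, and $\operatorname{Tr}v=0$ on $B\cap\partial\Omega$, then*
$$\int_{\frac23B\cap\Omega}\frac{|v|^P}\delta\le Cr^{n-1}\,m_B(v)^P.$$

*Proof.* By scaling and homogeneity, assume $r=1$ and $m_B(v)=1$. All integrals are over $B\cap\Omega$. In both cases
$$\|bg\|_2\le2KH\|\nabla g\|_2+C\|g\|_2\qquad\text{for }g\in W_0^{1,2}(B\cap\Omega).\tag{7}$$
In case (a) this holds because $|b|\le3C_0$ on $B$. In case (b) it follows from (5) and Lemma 1. In particular, every element of $W_0^{1,2}(B\cap\Omega)$ is an admissible test function.

Fix $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, $|\nabla\eta|\le C$ and $\eta=1$ on $\frac23B$. Let $k=s\kappa'$, where $\kappa'=\kappa/(\kappa-1)$. For $T>1$, set
$$h=\min(\max(|v|,1),T)^{s/2-1},\qquad g=\eta^kh|v|,$$
$$X=\|\eta^kh\nabla v\|_2,\qquad Y=\|\eta^{k-1}hv\|_2.$$
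Both $h|v|$ and $h^2v$ are Lipschitz functions of $v$ that vanish at $v=0$. So $g$ and $\eta^{2k}h^2v$ belong to $W_0^{1,2}(B\cap\Omega)$. Moreover, $X$ and $Y$ are finite and $\|g\|_2\le Y$. The constants below do not depend on $T$.

Write $v=e|v|$ with $|e|=1$, and $\nabla v=e\xi$. Where $v\ne0$ we have $\nabla|v|=\operatorname{Re}\xi$. Thus, almost everywhere,
$$\nabla(h^2v)=h^2e\,(\xi+\theta\operatorname{Re}\xi),\qquad\theta=(s-2)\mathbf 1_{\{1<|v|<T\}}.$$
Test the equation with $\eta^{2k}h^2v$ and take real parts. By (6) and Cauchy–Schwarz,
$$\lambda X^2\le CXY+X\|bg\|_2 .$$
With (7), this gives $\lambda X\le2KH\|\nabla g\|_2+CY$. Since $|\nabla(h|v|)|\le\frac s2h|\nabla v|$, the choice (4) of $K$ yields
$$\|\nabla g\|_2\le\tfrac s2X+CY\le\tfrac12\|\nabla g\|_2+CY.$$
Hence $\|\nabla g\|_2\le CY$.

We chose $k$ so that $(h|v|)^{2/k}\le(1+|v|)^{s/k}=(1+|v|)^{1/\kappa'}$. By the Hölder and Sobolev inequalities,
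$$Y^2=\int g^{2-2/k}(h|v|)^{2/k}\le\|g^{2-2/k}\|_\kappa\Big(\int(1+|v|)\Big)^{1/\kappa'}\le C\|g\|_{2\kappa}^{2-2/k}\le C\|\nabla g\|_2^{2-2/k}.$$
Therefore $\|\nabla g\|_2\le C\|\nabla g\|_2^{1-1/k}$, and so
$$\|\nabla g\|_2+\|g\|_{2\kappa}\le C.$$

On $\frac23B\cap\Omega$ we have $g\ge\min(|v|,T)^{s/2}$. Letting $T\to\infty$ proves (a), because $s\kappa\ge2$. Part (b) follows in the same way from
$$\int\frac{g^{1+\kappa}}\delta\le\|g/\delta\|_2\,\|g\|_{2\kappa}^\kappa\le C,$$
where we used Lemma 1. ∎

## 4. Proof of the theorem

If $x\in\Gamma(z)$, then $B(x,\frac34\delta(x))\subset B(z,(2+2a)\delta(x))$. So Lemma 3(a) gives
$$Nu\le C\,\mathcal Mu\qquad\text{for every solution }u\in W.\tag{8}$$
Lemma 2(a) and $L^q$ solvability give
$$\|\mathcal Mu_f\|_q\le C\|f\|_q\qquad\text{for all }f\in L^q(\sigma)\cap\operatorname{Tr}W.\tag{9}$$

In Steps 1 and 2, fix $f\in L^p(\sigma)\cap L^q(\sigma)\cap\operatorname{Tr}W$ and write $u=u_f$.

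### Step 1. A level-set inequality

For $t>0$ and $0<\varepsilon<1$, put
$$E=\{\mathcal Mu>t\},\qquad S=\{\mathcal Mu>t/\varepsilon\}\cap\{M(|f|^q)\le\varepsilon^Pt^q\}.$$
We claim that, with $C$ independent of $t$ and $\varepsilon$,
$$\sigma(S)\le C\varepsilon^P\sigma(E).\tag{10}$$

By (9), $\sigma(E)<\infty$. We may assume $S\ne\emptyset$. If $E=\partial\Omega$, then $\partial\Omega$ is bounded, and any point of $S$ shows that $\|f\|_q^q\le\varepsilon^Pt^q\sigma(E)$. In that case (10) follows from (9) and Chebyshev's inequality.

Suppose now that $E\ne\partial\Omega$. Call a boundary ball $B$ *heavy* if $m_B(u)>t$. A heavy ball satisfies $B\cap\partial\Omega\subset E$, so its radius $r$ satisfies
$$r\le d,\qquad r^{n-1}\approx\sigma(B)\le\sigma(E).$$
Thus the radii of heavy balls are bounded. By repeated dilation, every heavy ball lies in a heavy ball $B$ for which $10B$ is not heavy. Apply Vitali's lemma to the balls of this last kind. We obtain disjoint heavy balls $B_i$ such that $m_{10B_i}(u)\le t$ and every heavy ball lies in some $5B_i$.

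Each $z\in S$ lies in a boundary ball on which the average of $|u|\mathbf 1_\Omega$ exceeds $t/\varepsilon$. That ball is heavy, so it lies in some $5B_i$. Hence $S$ is the union of the sets
$$S_i=S\cap5B_i\cap\{\mathcal M(u\mathbf 1_{5B_i})>t/\varepsilon\}.$$
Since $\sum_i\sigma(B_i)\le\sigma(E)$, it suffices to show that $\sigma(S_i)\le C\varepsilon^P\sigma(B_i)$.

Fix $i$ with $S_i\neq\emptyset$ and write $B=B_i$. Take $\varphi\in C_c^\infty(20B)$ with $0\le\varphi\le1$ and $\varphi=1$ on $10B$. Split
$$u=w+v,\qquad w=u_{\varphi f}.$$
Since $5B$ meets $S$, (9) gives
$$\|\mathcal Mw\|_q^q\le C\int_{20B}|f|^q\,d\sigma\le C\varepsilon^Pt^q\sigma(B).\tag{11}$$
On $B\cap\partial\Omega$ we have $\mathcal Mw\ge m_{10B}(w)$. So (11) implies $m_{10B}(w)\le Ct$, and therefore $m_{10B}(v)\le Ct$.

The solution $v$ has zero trace on $10B\cap\partial\Omega$. By Lemma 2(b), and Lemma 3(b) applied to $10B$,
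$$\|\mathcal M(v\mathbf 1_{5B})\|_P^P\le C\int_{5B\cap\Omega}\frac{|v|^P}\delta\le Ct^P\sigma(B).\tag{12}$$
Chebyshev's inequality, (11) and (12) now give
$$\sigma(S_i)\le\sigma\Big\{\mathcal Mw>\frac t2\Big\}+\sigma\Big\{\mathcal M(v\mathbf 1_{5B})>\frac t{2\varepsilon}\Big\}\le C\varepsilon^P\sigma(B).$$
This proves (10).

### Step 2. Integration

By (10),
$$\sigma\{\mathcal Mu>t/\varepsilon\}\le C\varepsilon^P\sigma\{\mathcal Mu>t\}+\sigma\{M(|f|^q)>\varepsilon^Pt^q\}.$$
The quantity $I(R)=\int_0^Rpt^{p-1}\sigma\{\mathcal Mu>t\}\,dt$ is finite, because $\mathcal Mu\in L^q$ and $p>q$. Multiply the inequality by $pt^{p-1}$ and integrate over $0<t<\varepsilon R$. Since $M$ is bounded on $L^{p/q}$,
$$\varepsilon^pI(R)\le C\varepsilon^PI(R)+C_\varepsilon\|f\|_p^p.$$
As $P>p$, we can fix $\varepsilon$ with $C\varepsilon^{P-p}\le\frac12$. Absorb the first term, let $R\to\infty$, and use (8). The result is
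$$\|Nu_f\|_p\le C\|\mathcal Mu_f\|_p\le C\|f\|_p.\tag{13}$$

### Step 3. Removing the assumption $f\in L^q$

If $d<\infty$, then $L^p(\sigma)\subset L^q(\sigma)$ and the proof is complete. This covers bounded domains and exterior domains.

If $d=\infty$, then $|b|\le K/\delta$, and Lemma 1 applies to all of $C_c^\infty(\Omega)$. Since $KH\le\lambda/4$, the form of $\mathcal L$ is coercive. For $U\in W$, the energy solution with datum $\operatorname{Tr}U$ is obtained by adding a Lax–Milgram correction to $U$. It depends linearly on the datum, and Lemma 1 gives
$$\|(u_{\operatorname{Tr}U}-U)/\delta\|_2\le C\|\nabla U\|_2.\tag{14}$$

Let $f\in L^p(\sigma)\cap\operatorname{Tr}W$ and $u=u_f$. Let $\pi_j$ be the nearest-point projection of $\mathbb C$ onto the disc $\{|\zeta|\le1/j\}$, and set
$$U_j=\pi_j(u),\qquad f_j=f-\pi_j(f)=\operatorname{Tr}(u-U_j).$$
Then $|f_j|\le|f|\mathbf 1_{\{|f|>1/j\}}$, so $f_j\in L^p\cap L^q$ and (13) applies to $f_j$. Also
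$$|U_j|\le\frac1j,\qquad|\nabla U_j|\le\min\Big(1,\frac1{j|u|}\Big)|\nabla u|.$$
Since $\nabla u=0$ almost everywhere on $\{u=0\}$, dominated convergence gives $\|\nabla U_j\|_2\to0$. By (14), $u-u_{f_j}=u_{\operatorname{Tr}U_j}\to0$ in $L^2_{\rm loc}(\Omega)$. Hence $Nu\le\liminf_jNu_{f_j}$ pointwise, and Fatou's lemma gives $\|Nu\|_p\le C\|f\|_p$. ∎

**Remark.** Corkscrews and Harnack chains entered only through the properties of traces. So the argument also proves the following statement.

Let $\Omega$ be any open set satisfying (1), let $1<q<p<p_*$, and assume (5). Suppose that each $f\in C_c^\infty(\mathbb R^n)$ has a weak solution $u_f$ such that $\eta(u_f-f)\in W_0^{1,2}(\Omega)$ for all $\eta\in C_c^\infty(\mathbb R^n)$, and $\|Nu_f\|_q\le C\|f\|_{L^q(\sigma)}$. Then $\|Nu_f\|_p\le C\|f\|_{L^p(\sigma)}$. Sections 2 and 3 and Steps 1 and 2 apply without change.

## References

[CD] A. Carbonaro, O. Dragičević, *Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients*, J. Eur. Math. Soc. 22 (2020).

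[CP] L. Caffarelli, I. Peral, *On $W^{1,p}$ estimates for elliptic equations in divergence form*, Comm. Pure Appl. Math. 51 (1998).

[DFM] G. David, J. Feneuil, S. Mayboroda, *Elliptic theory in domains with boundaries of mixed dimension*, Astérisque 442 (2023).

[DLP] M. Dindoš, J. Li, J. Pipher, *The $p$-ellipticity condition for second order elliptic systems and applications to the Lamé and homogenization problems*, J. Differential Equations 302 (2021); arXiv:2007.13190.

[DP1] M. Dindoš, J. Pipher, *Regularity theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem*, Adv. Math. 341 (2019); arXiv:1612.01568.

[DP2] M. Dindoš, J. Pipher, *Extrapolation of the Dirichlet problem for elliptic equations with complex coefficients*, J. Funct. Anal. 279 (2020); arXiv:1909.06132.

[FMZ] J. Feneuil, S. Mayboroda, Z. Zhao, *Dirichlet problem in domains with lower dimensional boundaries*, Rev. Mat. Iberoam. 37 (2021); arXiv:1810.06805.

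[S1] Z. Shen, *Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators*, Ann. Inst. Fourier 55 (2005).

[S2] Z. Shen, *Extrapolation for the $L^p$ Dirichlet problem in Lipschitz domains*, Acta Math. Sin. (Engl. Ser.) 35 (2019); arXiv:1801.00828.
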